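\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\hskn}{K3^{[n]}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\discr}{discr}

\begin{document}

\title[Lattices of non-symplectic automorphisms]{Uniqueness of the lattices of a non-symplectic automorphism of odd prime order on a manifold of $\hskn$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Camere and Cattaneo which recovers from three integers the co-invariant lattice of a non-symplectic automorphism of odd prime order on a manifold of $\hskn$-type and, under a bound on the length, the invariant lattice together with its embedding. After adjoining the Mukai vector, the gluing of the two lattices is described by one vector in a quadratic space over a finite field, and Witt's theorem shows that this vector is unique up to isometry. The argument is the same for every $n$ and does not need two of the original hypotheses.
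\end{abstract}

\maketitle

\section{Introduction}

Through the Torelli theorem and Nikulin's theory of discriminant forms \cite{nikulin}, many questions on automorphisms of $K3$ surfaces become questions on lattices. For non-symplectic automorphisms of odd prime order, the lattices which occur were listed by Artebani, Sarti and Taki \cite{as}, \cite{ast}. The next case to be understood was that of fourfolds of $K3^{[2]}$-type, in work of Boissi\`ere, Camere, Mongardi, Nieper-Wi{\ss}kirchen, Sarti and Tari (\cite{smith}, \cite{bcs}, \cite{bcms}, \cite{tari}). Camere and Cattaneo \cite{cc} then considered manifolds of $\hskn$-type for arbitrary $n \geq 2$.

Let $X$ be such a manifold, and identify $H^2(X,\IZ)$ with the lattice
\[ L = U^{\oplus 3} \oplus E_8^{\oplus 2} \oplus \langle -2(n-1) \rangle \]
by a marking. A non-symplectic automorphism of $X$ of odd prime order $p$ has an invariant lattice $T \subset L$ and a co-invariant lattice $S = T^\perp$. One attaches to it the triple $(p,m,a)$ given by
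\[ \rk(S) = (p-1)m, \qquad [L : T \oplus S] = p^a. \]
The classification in \cite{cc} rests on the following result (Theorems 1.1 and 3.12 there; we always refer to the version of February 2018). Assume that $p^2 \nmid 2(n-1)$. Then the triple determines the isometry class of $S$. It also determines the $O(L)$-orbit of $T$, provided that $O(S) \ra O(q_S)$ is surjective and $l(A_T) \leq 21-(p-1)m$. The purpose of this note is to give a simpler proof, which yields the following slightly stronger statement.

\begin{theorem}\label{thm: intro}
Let $n \geq 2$. Let $(T,S)$ and $(T',S')$ be the invariant and co-invariant lattices of two non-symplectic automorphisms of odd prime order on marked manifolds of $\hskn$-type, with the same triple $(p,m,a)$.
\begin{enumerate}
\item[\textit{(i)}] We have $S \cong S'$ and $q_T \cong q_{T'}$, and $O(S) \ra O(q_S)$ is surjective.
\item[\textit{(ii)}] If $l(A_T) \leq 21-(p-1)m$, there exists $\phi \in O(L)$, acting trivially on $A_L$, such that $\phi(T) = T'$ and $\phi(S) = S'$.
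\end{enumerate}
\end{theorem}

As in \cite{cc}, the statement holds for all pairs of sublattices with the appropriate invariants, whether or not they come from an automorphism (Theorem \ref{thm: main}).

The proof in \cite{cc} first finds the groups $A_T$ and $A_S$ by a case analysis on the power of $p$ dividing $2(n-1)$. It then lists and compares the quintuples which, by \cite[Proposition 1.15.1]{nikulin}, describe the primitive embeddings of $S$ in the non-unimodular lattice $L$. A second approach is due to Brandhorst and Cattaneo \cite{bc}, who obtain a much finer classification, for all $n$, up to deformation and birational conjugation. They write $L = v^\perp$ in the unimodular Mukai lattice $\Lambda$, study $S$ by the theory of hermitian lattices over cyclotomic rings, and count the orbits of primitive vectors such as $v$ in the complement of $S$ in $\Lambda$.

We use instead the complement $N$ of $T$ in $\Lambda$, which can be written down at once:
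\[ N = S + \IZ\Big(x + \frac{v}{t}\Big), \qquad t \in \{1,p\}, \quad x \in S^\vee. \]
Comparing two discriminants shows that the triple determines $t$, and with it the length of $A_S$ and the order and square of the class of $x$ in $A_S$. By Witt's theorem over $\IF_p$, there is only one such class up to isometry. Hence $N$ is unique, and it remains to glue it to $T$ inside a unimodular lattice. We never compute $A_T$, classify embeddings or count orbits of lattice vectors. Since Witt's theorem also applies to isotropic vectors, the case $p^2 \mid 2(n-1)$ needs no separate treatment. The one deep result we use is Nikulin's standard criterion for indefinite lattices (Theorem \ref{thm: nikulin}), which is also used in \cite{cc} and is the source of the bound on $l(A_T)$.

The ingredients have precedents. Adjoining a lattice so as to reach a unimodular one is Nikulin's device \cite[\S 1.15]{nikulin}. For a single class $e \in L$ in place of $S$, Markman \cite[\S 6]{markman_prime} uses the saturation of $\IZ e \oplus \IZ v$ in $\Lambda$ to determine the monodromy orbit of $e$, and our last step follows the same pattern. We claim novelty only for the route to Theorem \ref{thm: intro}, since the classification for all $n$ is already in \cite{bc}. The constructions of automorphisms in the second part of \cite{cc} are not discussed here.

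Section \ref{section: preliminaries} states the classical results that we need. Section \ref{section: isometries} contains the proof, which uses no result of \cite{cc} or \cite{bc}.

\section{Preliminary notions}\label{section: preliminaries}

\subsection{Lattices}

All lattices are even and non-degenerate, $U$ is the hyperbolic plane and $E_8$ is negative definite. For a lattice $M$ we write $M_\IQ = M \otimes \IQ$, and $M^\vee \subset M_\IQ$ for the dual. The \emph{discriminant group} $A_M = M^\vee/M$ carries the quadratic form $q_M([y]) = y^2 \in \IQ/2\IZ$. Its order is $\discr(M)$, and its \emph{length} $l(A_M)$ is the least number of generators. We call $M$ \emph{$p$-elementary} if $pA_M = 0$. An isometry $\mu: M \ra M'$ induces an isometry $\bar{\mu}: A_M \ra A_{M'}$ of discriminant forms. If $M_0 \subset M$ has finite index, then
\begin{equation}\label{eq: index}
\discr(M_0) = [M:M_0]^2 \discr(M).
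\end{equation}

\begin{prop}[{\cite[Proposition 1.6.1]{nikulin}}]\label{prop: gluing}
Let $N$ and $T$ be primitive sublattices of a unimodular lattice $\Lambda$, each the orthogonal complement of the other. Then $\Lambda/(N \oplus T) \subset A_N \oplus A_T$ is the graph of an isomorphism $\gamma: A_N \ra A_T$ such that $q_T \circ \gamma = -q_N$. In particular, $\discr(N) = \discr(T)$.
\end{prop}

\begin{defi}
A lattice $M$ has the \emph{lifting property} if, for every lattice $M'$ of the same signature, every isometry $A_M \ra A_{M'}$ is induced by an isometry $M \ra M'$.
\end{defi}

Equivalently, $M$ is determined by its signature and discriminant form, and $O(M) \ra O(q_M)$ is surjective.

\begin{theorem}[{\cite[Corollary 1.9.4, Theorem 1.14.2]{nikulin}}]\label{thm: nikulin}
An indefinite lattice $M$ with $l(A_M) \leq \rk(M) - 2$ has the lifting property.
\end{theorem}

We also need Milgram's formula \cite[Appendix 4]{mh}: if $M$ has signature $(s_+,s_-)$, then
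\begin{equation}\label{eq: milgram}
\sum_{\xi \in A_M} e^{\pi i q_M(\xi)} = \discr(M)^{1/2}\, e^{\pi i (s_+ - s_-)/4}.
\end{equation}
Finally, we use two facts on non-degenerate quadratic spaces over $\IF_p$, for $p$ odd \cite[Chapter IV, \S 1.5 and \S 1.7]{serre}. Such a space is determined by its dimension and its determinant modulo squares. If two such spaces are isometric, every isometry between subspaces, degenerate or not, extends to an isometry of the whole spaces (Witt's theorem).

The next lemma combines these facts. That $q_S$ is determined by the signature and the length is well known (see \cite[\S 1]{rs}).

\begin{lemma}\label{lemma: witt}
Let $p$ be an odd prime and let $S,S'$ be $p$-elementary lattices of the same signature, with $l(A_S) = l(A_{S'}) = k$. If $\xi \in A_S$ and $\xi' \in A_{S'}$ have the same order and $q_S(\xi) = q_{S'}(\xi')$, then some isometry $A_S \ra A_{S'}$ maps $\xi$ to $\xi'$.
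\end{lemma}

\begin{proof}
For $y \in S^\vee$ we have $py \in S$. Thus $p\,y^2 = (py,y)$ is an integer, and it is even because $(py)^2$ is even. So $q_S = \frac{2}{p}Q$ for a non-degenerate quadratic form $Q: A_S \ra \IF_p$. Diagonalize $Q$, with coefficients $c_1, \ldots, c_k$. The left hand side of (\ref{eq: milgram}) becomes
\[ \prod_{j=1}^k \sum_{u \in \IF_p} e^{2\pi i c_j u^2/p} = \left( \frac{c_1 \cdots c_k}{p} \right) \Big( \sum_{u \in \IF_p} e^{2\pi i u^2/p} \Big)^k. \]
The right hand side of (\ref{eq: milgram}) is non-zero and is the same for $S$ and $S'$. Hence the Legendre symbols of the two determinants agree, and $q_S \cong q_{S'}$. Now apply Witt's theorem to the isometry $\IF_p\xi \ra \IF_p\xi'$ which sends $\xi$ to $\xi'$.
\end{proof}

\subsection{Manifolds of $\hskn$-type and the Mukai lattice}\label{subsection: mukai}

A manifold of \emph{$\hskn$-type} is a compact K\"ahler deformation $X$ of the Hilbert scheme of $n$ points on a $K3$ surface. The space $H^{2,0}(X)$ is spanned by a symplectic form $\omega$, and an automorphism $\sigma$ of prime order is \emph{non-symplectic} if $\sigma^*\omega \neq \omega$. The Beauville--Bogomolov--Fujiki form makes $H^2(X,\IZ)$ a lattice isometric to $L$, of signature $(3,20)$. This form is preserved by automorphisms, is positive on K\"ahler classes, and is positive definite on the plane spanned by $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$ (see \cite{beauville}).

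From now on $d = 2(n-1)$. The group $A_L$ is cyclic of order $d$, with a generator of square $-1/d$. The \emph{Mukai lattice} is the unimodular lattice $\Lambda = U^{\oplus 4} \oplus E_8^{\oplus 2}$. Let $e,f$ be the standard basis of one summand $U$ and put $v = e + (n-1)f$. This vector is primitive of square $d$, and its complement in $U$ is generated by $e-(n-1)f$, of square $-d$. We may therefore identify $L$ with $v^\perp \subset \Lambda$.

\section{Lattices of automorphisms of odd prime order}\label{section: isometries}

In \S\ref{subsection: coinvariant} we derive the numerical properties of the co-invariant lattice. In \S\ref{subsection: admissible} we show that these properties alone imply uniqueness.

\subsection{The discriminant group of the co-invariant lattice}\label{subsection: coinvariant}

The assertions of the next proposition are known (see \cite{smith}, \cite{tari}, \cite[\S 3.1]{cc}). We include a direct proof, in which the argument for the parity is that of Bayer-Fluckiger \cite[Proposition 5.1]{bayer}.

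\begin{prop}\label{prop: coinvariant}
Let $T,S \subset L$ be the invariant and co-invariant lattices of a non-symplectic automorphism $\sigma$ of odd prime order $p$. Then $S$ is $p$-elementary of signature $(2,(p-1)m-2)$ for some $m \geq 1$, and $l(A_S) \equiv m \pmod 2$. Moreover $L/(T \oplus S) \cong (\IZ/p\IZ)^{\oplus a}$ with $a \leq m$.
\end{prop}

\begin{proof}
Let $g \in O(L)$ be the action of $\sigma$ and let $\Phi_p$ be the $p$-th cyclotomic polynomial. The space $L_\IQ$ is the orthogonal sum of $T_\IQ = \ker(g-1)$ and $S_\IQ = \ker \Phi_p(g)$. As $\Phi_p$ is irreducible, $h = g\vert_S$ has characteristic polynomial $\Phi_p^m$ for some $m$. Hence
\[ \rk(S) = (p-1)m, \qquad \det(1-h) = p^m, \qquad \det(1+h) = 1. \]
The space $T \otimes \IR$ contains a K\"ahler class, obtained by averaging, while $S \otimes \IR$ contains $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$. This gives the signature.

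On $A_L \cong \IZ/d\IZ$ the isometry $g$ is multiplication by some $u \in \IZ/d\IZ$. We have $u^2 = 1$ because $q_L$ is preserved, and $u^p = 1$, so $u = 1$. Now let $y \in S^\vee$. Since $S$ is primitive, the linear form $(y,\cdot)$ on $S$ extends to $L$; that is, there is $z \in L^\vee$ with $z - y \in T_\IQ$. Then $(1-h)y = (1-g)z \in L \cap S_\IQ = S$. Thus
\[ (1-h)S^\vee \subset S. \]
It follows that $\discr(S)$ divides $\det(1-h) = p^m$. It also follows that $h$ acts trivially on $A_S$, so $\Phi_p(h) = 0$ gives $pA_S = 0$. Therefore $S$ is $p$-elementary and $k = l(A_S) \leq m$. Orthogonal projection embeds $L/(T \oplus S)$ in $A_S$, which proves the last assertion.

Finally, the integral bilinear form $((h-h^{-1})y,z) = (hy,z) - (y,hz)$ on $S$ is alternating, so its determinant is the square of a Pfaffian. Since $h - h^{-1} = h^{-1}(h-1)(h+1)$, this determinant has absolute value $p^m \discr(S) = p^{m+k}$. Hence $m+k$ is even.
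\end{proof}

\subsection{Admissible pairs}\label{subsection: admissible}

The automorphism plays no further role.

\begin{defi}\label{def: admissible}
Let $p$ be an odd prime, $m \geq 1$ and $0 \leq a \leq m$. An \emph{admissible pair of type $(p,m,a)$} is a pair $(T,S)$, with $S \subset L$ a primitive sublattice and $T = S^\perp$, such that:
\begin{itemize}
\item $S$ is $p$-elementary of signature $(2,(p-1)m-2)$;
\item $l(A_S) \equiv m \pmod 2$;
\item $[L : T \oplus S] = p^a$.
\end{itemize}
\end{defi}

By Proposition \ref{prop: coinvariant}, the pairs which come from automorphisms are admissible. We compare this definition with the one in \cite{cc} in Remark \ref{rem: parity}. The following lemma is the main step.

\begin{lemma}\label{lemma: one vector}
Let $(T,S)$ be an admissible pair of type $(p,m,a)$, let $k = l(A_S)$ and let $N$ be the orthogonal complement of $T$ in $\Lambda$.
\begin{enumerate}
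\item[\textit{(i)}] The integer $k$ is the element of $\{a,a+1\}$ which has the parity of $m$. In particular, $k \leq m$.
\item[\textit{(ii)}] We have $N = S + \IZ(x + v/t)$, where $t = p^{k-a}$ and $x \in S^\vee$. The class $[x] \in A_S$ has order $t$, and $q_S([x]) = -d/t^2$ modulo $2\IZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N_\IQ = S_\IQ \oplus \IQ v$. The orthogonal projection $N \ra \IQ v$ has kernel $N \cap L = S$. Its image is finitely generated and contains $v$, so it is generated by $v/t$ for some positive integer $t$. Choose $w = x + v/t \in N$ with $x \in S_\IQ$. Then
\[ N = S + \IZ w, \qquad [N : S \oplus \IZ v] = t. \]
Since $(x,S) = (w,S) \subset \IZ$, the vector $x$ lies in $S^\vee$. Since $w^2 = x^2 + d/t^2$ is even, $q_S([x]) = -d/t^2$. Both $S$ and $\IZ v$ are primitive in $\Lambda$, so for $j \in \IZ$
\[ jx \in S \iff jx \in \Lambda \iff jv/t \in \Lambda \iff t \mid j. \]
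Thus $[x]$ has order $t$, and $t \in \{1,p\}$ because $pA_S = 0$.

Now apply (\ref{eq: index}) to $S \oplus \IZ v \subset N$ and to $T \oplus S \subset L$. With Proposition \ref{prop: gluing}, this gives
\[ \frac{p^k d}{t^2} = \discr(N) = \discr(T) = \frac{p^{2a} d}{p^k}. \]
Hence $t = p^{k-a}$ and $k \in \{a,a+1\}$. Lastly, $k \leq a+1 \leq m+1$, and $k = m+1$ is excluded by parity.
\end{proof}

\begin{lemma}\label{lemma: lifting}
If $(T,S)$ is an admissible pair, then $S$ has the lifting property.
\end{lemma}

\begin{proof}
Let $(p,m,a)$ be the type. If $(p,m) \neq (3,1)$, then $S$ has rank at least four, so it is indefinite, and Lemma \ref{lemma: one vector} gives
\[ \rk(S) - l(A_S) \geq (p-2)m \geq 2. \]
Thus Theorem \ref{thm: nikulin} applies. If $(p,m) = (3,1)$, then $S$ is positive definite of rank two and $A_S \cong \IZ/3\IZ$. There is only one such lattice, since $X^2+XY+Y^2$ is the only reduced positive binary form of discriminant $-3$. The two automorphisms of $\IZ/3\IZ$ are induced by $\pm\id_S$.
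\end{proof}

We can now prove the main result. Together with Proposition \ref{prop: coinvariant}, it gives Theorem \ref{thm: intro}.

\begin{theorem}\label{thm: main}
Let $n \geq 2$ and let $(T,S)$, $(T',S')$ be admissible pairs of the same type $(p,m,a)$.
\begin{enumerate}
\item[\textit{(i)}] We have $S \cong S'$ and $q_T \cong q_{T'}$, and $O(S) \ra O(q_S)$ is surjective.
\item[\textit{(ii)}] If $l(A_T) \leq 21-(p-1)m$, there exists $\phi \in O(L)$, acting trivially on $A_L$, such that $\phi(T) = T'$ and $\phi(S) = S'$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{(i)} By Lemma \ref{lemma: one vector}, the integers $k$ and $t$ are the same for the two pairs, and the complements of $T$ and $T'$ in $\Lambda$ are
\[ N = S + \IZ(x + v/t), \qquad N' = S' + \IZ(x' + v/t), \]
where $[x]$ and $[x']$ have the same order and the same square. Lemma \ref{lemma: witt} gives an isometry $A_S \ra A_{S'}$ which maps $[x]$ to $[x']$. By Lemma \ref{lemma: lifting}, it is induced by an isometry $\mu: S \ra S'$, and $O(S) \ra O(q_S)$ is surjective.

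Extend $\mu$ linearly to $N_\IQ$ by fixing $v$. As $\mu(x) - x' \in S'$, we obtain an isometry
\[ \psi: N \ra N', \qquad \psi(S) = S', \quad \psi(v) = v. \]
Let $\gamma: A_N \ra A_T$ and $\gamma': A_{N'} \ra A_{T'}$ be the maps of Proposition \ref{prop: gluing}. Then $\gamma' \circ \bar{\psi} \circ \gamma^{-1}$ is an isometry $A_T \ra A_{T'}$.

\textit{(ii)} Both $T$ and $T'$ have signature $(1,22-(p-1)m)$, so the hypothesis reads $l(A_T) \leq \rk(T) - 2$. In particular $\rk(T) \geq 2$, and $T$ is indefinite. By Theorem \ref{thm: nikulin} there is an isometry $\tau: T \ra T'$ with $\bar{\tau} \circ \gamma = \gamma' \circ \bar{\psi}$.

This equation says that $\bar{\psi} \oplus \bar{\tau}$ maps the graph of $\gamma$ onto the graph of $\gamma'$. Hence $\psi \oplus \tau$ extends to an isometry of $\Lambda$. The extension fixes $v$, so it restricts to an isometry $\phi$ of $L = v^\perp$, with $\phi(T) = T'$ and $\phi(S) = S'$. It also preserves $\Lambda/(\IZ v \oplus L)$, which is the graph of an isomorphism $A_{\IZ v} \ra A_L$. Since it acts trivially on $A_{\IZ v}$, we get $\bar{\phi} = \id$.
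\end{proof}

\begin{rem}
The monodromy operators of $L$ are the isometries which act as $\pm\id$ on $A_L$ and preserve the orientation of positive definite three-spaces \cite[Lemma 9.2]{markman_survey}. As $-\id_L$ reverses this orientation, one of $\pm\phi$ is a monodromy operator. The two pairs in Theorem \ref{thm: main}(ii) are therefore in the same monodromy orbit.
\end{rem}

\begin{rem}\label{rem: parity}
The introduction of \cite{cc} calls a triple admissible if it comes from an automorphism, while \cite[Definition 3.10]{cc} is phrased in terms of lattices. The latter contains all the requirements of Definition \ref{def: admissible} except the parity of $l(A_S)$, which enters the proof of \cite[Theorem 3.12]{cc} through \cite[Remark 3.6]{cc}. Thus Theorem \ref{thm: main} covers all the pairs to which that proof applies.

The parity has to be read as part of the definition. Take $n = 6$, let $\delta$ generate the summand $\langle -10 \rangle$ of $L$, and let $e_i,f_i$ be the standard basis of the $i$-th summand $U$. The sublattices
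\[ \langle e_1, f_1, e_2+f_2, f_2+e_3-f_3 \rangle \qquad \text{and} \qquad \langle e_1, f_1, e_2, 5f_2+\delta \rangle \]
are primitive and $5$-elementary of signature $(2,2)$, and both give $[L : T \oplus S] = 5$. Their discriminants are $5$ and $25$, and it is the parity which excludes the second.
\end{rem}

\end{document}
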